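# The Converse of Bond Theory: Necessary and Sufficient Conditions for the Mobility of Closed 6R Linkages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bond theory gives necessary conditions for the mobility of a closed linkage with six revolute joints. We prove a converse. If no three consecutive axes are concurrent or satisfy Bennett's condition, the linkage has finitely many explicitly computable *formal bonds*, and a rank condition on them decides mobility. With criteria for the two remaining cases, this gives necessary and sufficient mobility conditions for all closed 6R linkages. We also show that connection numbers of 6R linkages are never negative, and we construct linkages with a quintic motion.

## Introduction

Mobile loops with at most five revolute joints are classified [5, 1], and so are 6R loops with two degrees of freedom [6]. The classification of 6R loops with one degree of freedom is the main open problem in this area [7].

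Hegedüs, Schicho and Schröcker introduced bonds, the degenerate complex points of a configuration curve, as a tool for such problems [1]. Bonds were later used to classify the motions of genus four and five [2], and to derive equations for the Denavit–Hartenberg parameters from *quad polynomials* [2, 3]. These equations are necessary but in general not sufficient, and in [3] the mobility of their solutions is tested by computer. Mobility can also be expressed by the identical vanishing of an inverse kinematics polynomial [8], but that condition does not separate the different types of motion.

We determine what must be added to the bond equations to make them sufficient. Suppose that no three consecutive axes are concurrent or satisfy Bennett's condition. We call a solution of the bond equations a *formal bond*, and we attach to it a vector in $\mathbb C^{12}$. Our main result, Theorem 11, says that the linkage moves if and only if

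- for some $d\ge4$, there are $2d$ formal bonds whose vectors span a space of dimension at most $1+\lfloor 4d/3\rfloor$, or
- six formal bonds lie on a twisted cubic of a certain kind, or
- the linkage moves with two opposite joints frozen.

For more than 16 formal bonds this is a Bézout count, for which we claim no novelty (compare [2]). The other cases rest on a duality for the 16 solutions of the inverse kinematics problem (Theorem 8). It is modelled on the Cayley–Bacharach theorem and Gale duality [10, 11].

Theorem 12 and Proposition 13 treat linkages with a Bennett triple or a concurrent triple. These cases are more elementary. Theorem 10 answers the question on negative connection numbers raised in [1] and [2].

The outcome is a classification by equations. We do not decompose their solution sets into irreducible families. As in [6], mobility refers to the complex configuration set.

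## 1. Dual quaternions

Let $\mathbb D=\mathbb C[\epsilon]$ with $\epsilon^2=0$. For a unit $x=x_0+\epsilon x_1$ put $\lambda(x)=2x_1/x_0$. Then $\lambda(xy)=\lambda(x)+\lambda(y)$, and two units are proportional over $\mathbb C$ exactly when they have the same $\lambda$.

We identify the complexified dual quaternions with the $2\times2$ matrices over $\mathbb D$, and index rows and columns by the signs $+,-$. The conjugate $\bar g$ is the adjugate matrix, and the norm is the determinant. Nonzero matrices up to complex factors form $\mathbb P^7$. The dual part of the determinant defines the *Study quadric* $S$. The primal part $Q$ defines the *null cone* $N$.

The quadric $S$ is smooth and contains two families of 3-spaces. Their classes form a basis of the Chow group in dimension three. The intersection number of two 3-spaces is $0$ within a family and $1$ otherwise. Two 3-spaces that meet in a line belong to the same family.

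## 2. Linkages

Let $L$ be a closed 6R linkage with real axes $h_1,\dots,h_6$, where consecutive axes are distinct and indices are taken modulo 6. Let $\alpha_i$ and $a_i$ be the angle and the distance between $h_i$ and $h_{i+1}$, and let $s_i$ be the offset on $h_i$. Put $\sigma_i=\sqrt{-1}\,s_i$, $\theta_i=(\alpha_i+\epsilon a_i)/2$, and

$$
J_i=\begin{pmatrix}w_i^+(1+\epsilon\sigma_i/2)&0\\0&w_i^-(1-\epsilon\sigma_i/2)\end{pmatrix},\qquad
A_i=\begin{pmatrix}\cos\theta_i&-\sin\theta_i\\ \sin\theta_i&\cos\theta_i\end{pmatrix}.
$$

The joint variable is $w_i=w_i^+/w_i^-\in\mathbb P^1$, and real angles correspond to $|w_i|=1$. The *configuration set* $K\subset(\mathbb C^*)^6$ is defined by

$$J_1A_1J_2A_2\cdots J_6A_6\in\mathbb C^*. \tag{1}$$

We call $L$ *mobile* if $K$ is infinite. A *motion* is an irreducible curve in $K$. It is *proper* if no $w_i$ is constant on it. Improper motions are motions of loops with fewer joints.

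If $h_i$ and $h_{i+1}$ are not parallel, we put

$$b_i=a_i/\sin\alpha_i,\qquad c_i=\cos\alpha_i,\qquad f_i=b_ic_i,\qquad k_i=\tan(\alpha_i/2).$$

All entries of $A_i$ are then units, and

$$\lambda\big((A_i)_{pq}\big)=f_i-pq\,b_i,\qquad \kappa_i:=\tan\theta_i=k_i(1+\epsilon b_i). \tag{2}$$

We call the triple $(h_1,h_2,h_3)$ *general* if $J_1A_1J_2A_2J_3$ vanishes nowhere on $(\mathbb P^1)^3$. It is *concurrent* if its axes have a common point or are all parallel. It is a *Bennett triple* if $s_2=0$ and $b_1=\pm b_2\ne0$. The following trichotomy is known [1, 2].

**Lemma 1.** *For a general triple, the product $J_1A_1J_2A_2J_3$ is a Segre embedding of $(\mathbb P^1)^3$ in $\mathbb P^7$. Every other triple is concurrent or a Bennett triple.*

*Proof.* The entry $(p,q)$ of the product is a constant unit times

$$w_1^pw_3^q\,(x^+w_2^++x^-w_2^-),\qquad x^m=(A_1)_{pm}(A_2)_{mq}(1+m\epsilon\sigma_2/2).$$

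So the triple is general if and only if $x^+,x^-$ are independent over $\mathbb C$ for all $p,q$. In that case the eight coordinates form a basis of the trilinear forms.

If exactly one pair of consecutive axes is parallel, one of $x^\pm$ is a unit and the other is a nonzero multiple of $\epsilon$, so they are independent. If neither pair is parallel, (2) shows that dependence means $\sigma_2=pb_1+qb_2$. This gives $s_2=0$ and $b_1=\pm b_2$. ∎

From here to the end of Section 3.3 we assume that $(h_1,h_2,h_3)$ and $(h_4,h_5,h_6)$ are general. Put

$$g=J_1A_1J_2A_2J_3A_3,\qquad g'=J_4A_4J_5A_5J_6A_6 .$$

The *coupling varieties* $X,Y\subset S$ are the images of $g$ and $\bar{g'}$. By (1), $K$ is isomorphic to $(X\cap Y)\setminus N$.

Both varieties are arithmetically Cohen–Macaulay threefolds of degree six. They are cut out by quadrics and have canonical bundle $\mathcal O(-2)$. A *slice* of $X$ or $Y$ is a surface on which one joint variable is constant. Slices are smooth quadrics, and there are no other surfaces of degree at most two on $X$ or $Y$. The next two lemmas hold equally for $Y$.

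**Lemma 2.** *For a 3-space $\Lambda\subset\mathbb P^7$, the scheme $W=X\cap\Lambda$ is not a complete intersection of two or three quadrics in $\Lambda$.*

*Proof.* If $W$ is finite, a general 4-space through $\Lambda$ meets $X$ in a scheme of length six. So $W$ cannot have length eight.

Suppose that $W$ is a complete intersection of two quadrics. A general 5-space through $\Lambda$ meets $X$ in a sextic curve $E\supset W$ with $H^0(\mathcal O_E)=\mathbb C$ and $\omega_E=\mathcal O_E$. Then $\operatorname{Hom}(\mathcal O_W,\mathcal O_E)=H^0(\omega_W)\ne0$. Hence the ideal of $W$ in $E$ annihilates a nonzero constant, and $W=E$. But $W$ has degree four. ∎

**Lemma 3.** *Let $\Lambda\subset S$ be a 3-space.*

*a) We have $X\cdot Y=16$ and $X\cdot\Lambda=Y\cdot\Lambda\in\{2,4\}$.*

*b) If $\Lambda$ is the span of a slice of $X$ or $Y$, then $X\cdot\Lambda=4$.*

*c) If the scheme $X\cap\Lambda$ is a twisted cubic, then $X\cdot\Lambda=2$.*

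*d) If $X\cap\Lambda$ is finite, it is not contained in a slice of $X$.*

*Proof.* a) This is the classical count of inverse kinematics solutions (see [9]). Both varieties are parametrized by products $g_0W_1g_1W_2g_2W_3g_3$ with variable diagonal matrices $W_i$ and fixed $g_i\in\mathrm{SL}_2(\mathbb D)$. The tuples $(g_i)$ that give a Segre embedding form an open subset of an irreducible variety. So $X$ and $Y$ have the same class, say $(m,n)$ with $m+n=6$.

Let $H$ be the hyperplane class. The normal bundle of $X$ in $S$ has total Chern class

$$(1+6H+16H^2+24H^3)\,(1-2H+2H^2-\tfrac43H^3).$$

Therefore $2mn=X\cdot X=\frac83\cdot 6=16$, and $\{m,n\}=\{2,4\}$.

b) We use the excess intersection formula [14, Section 6.3]. The space $\Lambda$ meets the threefold exactly in the slice, and the normal bundle of the slice in the threefold is trivial. So the excess bundle has Chern class $(1+H)^4/(1+2H)=1+2H+2H^2$. On the slice, $2H^2$ has degree four.

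c) The excess bundle is the line bundle of class $T_S-T_X-T_\Lambda+T_{X\cap\Lambda}$. Its degree is $18-6-12+2=2$.

d) Suppose that $X\cap\Lambda$ lies in a slice with span $\Lambda'$. The linear space $\Lambda\cap\Lambda'$ meets this quadric in a finite scheme of length at least two. So it is a line not on the slice, and $X\cdot\Lambda=2$. As $S$ contains the line and the slice, it contains $\Lambda'$. Now $\Lambda$ and $\Lambda'$ are in the same family, which contradicts b). ∎

## 3. Bonds

### 3.1 Formal bonds

The bonds of a motion are the places of its closure that map to $N$. The following notion makes sense for rigid linkages too.

**Definition 4.** The *bond scheme* of $L$ is $B=X\cap Y\cap N$. Its points are the *formal bonds*.

**Proposition 5.** *If all six triples of consecutive axes are general, then $B$ is finite.*

*Proof.* At a formal bond, $g$ is a nonzero complex multiple of $\bar{g'}$, and both have determinant zero.

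If $J_1$ is singular, then $\bar J_1g=0$, hence $g'J_1=0$. Since $(h_5,h_6,h_1)$ is general, $J_4$ is singular. Symmetrically, if $J_4$ is singular, then $gJ_4=0$ and $J_1$ is singular. The same argument at the other end applies to $J_3$ and $J_6$. If these four matrices are invertible, then $J_2$ and $J_5$ are singular. We can then move $J_1A_1$ and $J_4A_4$ across the equation and renumber the joints.

So we may assume that $J_1$ and $J_4$ are singular, with nonzero entries in positions $p$ and $q$. With $M=A_1J_2A_2J_3A_3$ and $M'=A_4J_5A_5J_6A_6$ we have

$$M_{pq}=0,\qquad M'_{qp}=0. \tag{3}$$

It suffices to show that the first equation has finitely many solutions. Its primal and dual parts are bilinear forms in $(w_2,w_3)$. Write

$$M_{pq}=\sum_n(A_1J_2A_2)_{pn}\,w_3^n\,y_n$$

with constants $y_n\in\mathbb D$, and choose $n$ such that $y_n$ is a unit. If the two forms were linearly dependent, or had a common factor linear in $w_2$, then $(A_1J_2A_2)_{pn}$ would have a zero. This is impossible because $(h_1,h_2,h_3)$ is general. A common factor linear in $w_3$ is excluded in the same way by $(h_2,h_3,h_4)$. ∎

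Thus formal bonds are found by solving quadratic equations. Without parallel axes there are closed formulas. For signs $p,q$ put $U=\sigma_2-pb_1$ and $V=\sigma_3-qb_3$, and consider

$$\rho^2=U^2+V^2+2c_2UV-a_2^2, \tag{4}$$

$$x=\frac{\rho+f_2-V-U-b_2}{k_2(\rho+f_2-V+U+b_2)},\qquad w_2=-p\,k_1^{\,p}\,x,\qquad w_3=q\,k_3^{\,q}\,\frac{k_2x-1}{x+k_2}. \tag{5}$$

Here $k_1^{\,p}$ and $k_3^{\,q}$ are powers with exponent $\pm1$. Define $\rho',w_5,w_6$ by the same formulas, with all indices raised by three and with $p,q$ exchanged.

**Proposition 6.** *Suppose that all triples are general and that no two consecutive axes are parallel. The formal bonds with $w_1^{-p}=w_4^{-q}=0$ correspond, with multiplicities, to the pairs of roots $\rho,\rho'$ that satisfy*

$$\rho-\rho'=p\sigma_1-q\sigma_4+f_1-f_3-f_4+f_6. \tag{6}$$

*Their other coordinates are given by (5). The remaining formal bonds arise by cyclic renumbering, so there are at most 24.*

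Equations (4) and (6) are the quad polynomial conditions of [2, 3]. We derive them because we also need the coordinates.

*Proof.* All entries of the $A_i$ are units. If $M_{pq}=0$ and $J_2$ were singular, then $J_2A_2J_3A_3J_4$ would vanish. So $w_2\in\mathbb C^*$ at every solution, and likewise $w_3\in\mathbb C^*$.

Define $x,y$ by $w_2=-pk_1^{\,p}x$ and $w_3=qk_3^{\,q}y$, and put $\hat x=x(1+\epsilon U)$. By (2), the equation $M_{pq}=0$ reads

$$y(1+\epsilon V)=\frac{\kappa_2\hat x-1}{\hat x+\kappa_2}.$$

Its primal part gives $y$ in terms of $x$. Put $\tau=(1+k_2x)/(1-k_2x)$ and $\tau'=(x-k_2)/(x+k_2)$, so that $(\tau-c_2)(\tau'-c_2)=c_2^2-1$. Applying $\lambda$ gives

$$2V=-(U+b_2)\tau-(U-b_2)\tau'.$$

We have $U\ne\pm b_2$ because $(h_1,h_2,h_3)$ is general. In the coordinate $\rho=V-f_2+(U+b_2)\tau$, the last equation becomes (4). Solving for $x$ gives (5).

At a solution, the entry $(p,-)$ of $MA_3^{-1}$ is

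$$M_{p,-q}\,(A_3)_{-,-q}=(A_1)_{p-}(J_2)_{--}(A_2)_{--}(1-\kappa_2\hat x)(J_3)_{--}.$$

Since $\lambda(1-\kappa_2\hat x)=(U+b_2)(1-\tau)$, we obtain $\lambda(M_{p,-q})=f_1-f_3-\rho$.

Under (3), the matrices $g$ and $\bar{g'}$ each have one nonzero entry, in position $(p,-q)$. The values of $\lambda$ on these entries are $p\sigma_1+f_1-f_3-\rho$ and $q\sigma_4+f_4-f_6-\rho'$. So the matrices are proportional exactly when (6) holds. The computation is also valid over a local Artinian algebra, which gives the multiplicities. ∎

### 3.2 From bonds to motions

Our first converse says that one half of the linkage can follow a motion of the other half as soon as it can do so at the bonds.

**Theorem 7.** *Let $C\subset X$ be an irreducible curve on which none of $w_1,w_2,w_3$ is constant. Then $C\subset Y$ if and only if $C\cap N$ is a subscheme of $B$.*

*Proof.* Necessity is clear. For the converse, identify $Y$ with the rank one tensors in $\mathbb P(\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2)$. Contract a tensor $T$ with a linear form on the $j$-th factor and take the determinant. This defines a binary quadratic form $q_j(T)$ whose coefficients are quadrics vanishing on $Y$. By assumption, $q_j/Q$ is regular on the projective curve $C$. Hence it is constant.

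A general point $T\in C$ has one of four normal forms [15, Chapter 14]. In the list, $e_j,e_j'$ is a basis of the $j$-th factor.

1. $T=e_1e_2e_3+e_1'e_2'e_3'$. Then $q_j$ is a nonzero multiple of $e_je_j'$. So the six vectors are fixed up to scaling and finitely many choices, and $C$ is a line.
2. $T=t_0e_1e_2e_3+t_1e_1'e_2e_3+t_2e_1e_2'e_3+t_3e_1e_2e_3'$ with $t_1t_2t_3\ne0$. Then $q_1=-t_2t_3e_1^2$, and similarly for $q_2,q_3$. So the bases can be kept fixed, the ratio $t_1:t_2:t_3$ is constant, and $C$ is a line.
3. $T$ is the product of some $e_j$ with a matrix of rank two. Then $q_j$ is a nonzero multiple of $e_j^2$. So $C$ lies in the span $\Lambda$ of a slice of $Y$, but not in the slice.
4. $T\in Y$.

Since $\deg C\ge3$, only case 3 remains to be excluded. There $S$ contains both the slice and $C$, so $\Lambda\subset S$. By Lemma 3.b), $X\cdot\Lambda=4$.

The curve $C$ spans $\Lambda$, because $X$ is cut out by quadrics and contains no plane. Let $m\ge1$ be the dimension of the space of quadrics of $X$ restricted to $\Lambda$. If $m=1$, then $C$ lies in a slice of $X$, contrary to our assumption. Lemma 2 excludes $m=2$. If $m\ge3$, then $C$ is a twisted cubic and equals $X\cap\Lambda$. This contradicts Lemma 3.c). ∎

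### 3.3 A duality theorem

To apply Theorem 7 one has to find a curve. We now replace this task by linear algebra.

For a finite subscheme $Z\subset X$ of length $|Z|$, let $r_1(Z)$ be the number of conditions that $Z$ imposes on forms of tridegree $(2,1,1)$. If $Z$ is reduced, this is the rank of the $|Z|\times12$ matrix with rows

$$(1,w_1,w_1^2)\otimes(1,w_2)\otimes(1,w_3), \tag{7}$$

read homogeneously at $\infty$. A double point contributes a row of derivatives as well. We define $r_2$ and $r_3$ with the tridegrees $(1,2,1)$ and $(1,1,2)$. The next two results hold for them by the same proofs.

**Theorem 8.** *Suppose that $\Gamma=X\cap Y$ is finite, and let $Z\subset\Gamma$ be a subscheme. Then there is a subscheme $Z'\subset\Gamma$ of length $16-|Z|$ on which exactly $|Z|-r_1(Z)$ independent forms of tridegree $(0,1,1)$ vanish.*

*Proof.* We shall use the following fact. If a smooth threefold $W\subset S$ meets $X$ in a finite scheme, its three local equations form a regular sequence on $X$. Hence a locally free resolution of $\mathcal O_W$ restricts to one of $\mathcal O_{X\cap W}$. In particular $|\Gamma|=16$.

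*Step 1. There is a linear functional $\varphi$ on $H^0(\mathcal O_\Gamma(2))$ that generates the dual module and vanishes on all forms of tridegree $(2,2,2)$.*

The normal bundle of $Y$ in $S$ has determinant $\mathcal O(4)$. Therefore

$$\operatorname{Ext}^3_S(\mathcal O_Y,\mathcal O_S(-4))=H^0(\mathcal O_Y).$$

Let $e$ be a generator. Its image in $H^3(S,\mathcal O(-4))$ is zero, because this group vanishes.

By the fact above, $e$ restricts to a class in $\operatorname{Ext}^3_X(\mathcal O_\Gamma,\mathcal O_X(-4))$ whose image in $H^3(X,\mathcal O(-4))$ is zero. The local Koszul complexes show that this class is a generator at every point of $\Gamma$. Since $\omega_X=\mathcal O(-2)$, Serre duality turns it into the required functional.

*Step 2. No nonzero form of tridegree $(2,1,1)$ vanishes on $\Gamma$.*

Let $R$ be the homogeneous coordinate ring of $S$. Let $W$ be either $Y$ or a 3-space in $S$ that meets $X$ in a finite scheme. A general 3-space of either family has this property. The minimal resolution over $R$ of the coordinate ring of $W$ gives an exact sequence

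$$0\to\mathcal G_W\to\mathcal F_2\to\mathcal F_1\to\mathcal O_S\to\mathcal O_W\to0.$$

The $\mathcal F_i$ are sums of line bundles. The bundle $\mathcal G_W$ comes from the third syzygy module, which is maximal Cohen–Macaulay.

Put $\mathcal M=\mathcal O_X(2,1,1)$. By the Künneth formula, $H^1(\mathcal M(k))=H^2(\mathcal M(k))=0$ for all $k$. Restricting the sequence to $X$ therefore gives

$$H^2\big(X,\mathcal G_W\otimes\mathcal M(k)\big)\cong
\operatorname{coker}\Big(H^0(\mathcal F_1\otimes\mathcal M(k))\to H^0(\mathcal I_{X\cap W}\otimes\mathcal M(k))\Big). \tag{8}$$

We use the classification of graded maximal Cohen–Macaulay modules over $R$ [12]. Each is a direct sum of shifts of $R$ and of two spinor modules. A reflection of $S$ exchanges the two spinor modules, and it also exchanges the two families of 3-spaces.

First let $W$ be a 3-space. Its minimal resolution is Tate's resolution [13], which is linear and infinite. So its third syzygy module has a spinor summand generated in degree three. The two families yield both spinor modules. Denote the corresponding bundles, with this grading, by $\mathcal S_+$ and $\mathcal S_-$.

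For $k\le-2$, the bundle $\mathcal M(k)$ has no sections. The nonzero sections of $\mathcal M(-1)$ define slices, so by Lemma 3.d) none of them vanishes on $X\cap W$. Thus (8) gives

$$H^2\big(X,\mathcal S_\pm\otimes\mathcal M(k)\big)=0\qquad\text{for }k\le-1.$$

Now let $W=Y$. Its ideal contains no linear forms, so its third syzygy module is generated in degrees at least four. Hence $\mathcal G_Y$ is a sum of line bundles and of bundles $\mathcal S_\pm(k)$ with $k\le-1$. It follows that $H^2(X,\mathcal G_Y\otimes\mathcal M)=0$. Also $H^0(\mathcal F_1\otimes\mathcal M)=0$, since $\mathcal F_1$ is a sum of copies of $\mathcal O(-2)$. Now (8) with $k=0$ proves the claim.

*Step 3.* Trivialize the line bundles on $\Gamma$. By Step 1, $(u,v)\mapsto\varphi(uv)$ is a perfect pairing on the 16-dimensional algebra $H^0(\mathcal O_\Gamma)$.

By Step 2, the forms of tridegree $(2,1,1)$ give a subspace $P$ of dimension 12. The forms of tridegree $(0,1,1)$ also restrict injectively, as we see by multiplying them with a form of tridegree $(2,0,0)$. They give a subspace $P'$ of dimension four. By Step 1, $P'=P^\perp$.

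Let $I$ be the ideal of $Z$. Then $I^\perp$ is an ideal of dimension $|Z|$, so it defines a subscheme $Z'$ of length $16-|Z|$. Finally, $P'\cap I^\perp=(P+I)^\perp$ has dimension $|Z|-r_1(Z)$. ∎

**Lemma 9.** *Suppose that $\Gamma$ is finite and that $c$ independent forms of tridegree $(0,1,1)$ vanish on $Z'\subset\Gamma$. Then $|Z'|\le7$ if $c=2$, $|Z'|\le2$ if $c=3$, and $Z'=\emptyset$ if $c=4$.*

*Proof.* The case $c=4$ is clear. Three forms define a line on $X$. This line meets $Y$ in length at most two, because $Y$ is cut out by quadrics.

Two forms define two lines, a double line, or a slice. In the first two cases $|Z'|\le4$. In the last case, let $\Lambda$ be the span of the slice. Two general quadrics of $Y$ cut the slice in a complete intersection of length eight that contains $Z'$. If $|Z'|\ge8$, then $Z'$ equals this complete intersection. The quadrics of $Y$ then restrict on $\Lambda$ to a subspace of dimension two or three of the net that defines $Z'$. This contradicts Lemma 2. ∎

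### 3.4 Connection numbers

Here the triples are arbitrary, and we use the setting of [1]: the real configuration set has dimension one, and $\beta$ is a bond on its Zariski closure.

Normalize each pair $(w_i^+,w_i^-)$ so that it does not vanish at $\beta$. Let $v_{i\ldots j}$ be the vanishing order of $J_iA_i\cdots J_j$ at $\beta$. By [1], we have $v_{i,i+1}=0$, and up to cyclic renumbering the connection numbers are

$$k_\beta(1,2)=0,\qquad k_\beta(1,3)=v_{123},\qquad k_\beta(1,4)=v_{1234}-v_{123}-v_{234}.$$

**Theorem 10.** *The connection numbers of a closed 6R linkage of mobility one are non-negative.*

*Proof.* Let $e_i$ be the order of $\det J_i$. Multiplying by the conjugate of an outer factor shows that

$$v_{123}\le\min(e_1,e_3),\qquad v_{234}\le\min(e_2,e_4).$$

We may assume that $v_{123}$ and $v_{234}$ are positive. By the proof of Lemma 1, either $h_2$ and $h_3$ are not parallel, or $h_1,\dots,h_4$ are all parallel.

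In the first case, some entry of $J_2A_2J_3$ is a unit at $\beta$. So this matrix equals $G\operatorname{diag}(1,t)G'$, where $G,G'$ are invertible at $\beta$ and $t$ has order $e_2+e_3$. The first column of $J_1A_1G$ has order at least $v_{123}$. The first row of $G'A_3J_4$ has order at least $v_{234}$. The fourfold product is the product of this column and this row, plus a multiple of $t$. Hence $v_{1234}\ge v_{123}+v_{234}$.

In the second case, $e_3>0$, so $w_3$ varies and the four axes are not coplanar at a general real point. There the map from their four angles to the planar displacement group is a submersion. If the resulting displacement varied along the curve, the mobility would be at least two. So it is constant, and $v_{1234}=\frac12(e_1+e_2+e_3+e_4)\ge v_{123}+v_{234}$. ∎

## 4. Classification of closed 6R chains

By Lemma 1, every linkage falls under at least one of the following three subsections.

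### 4.1 All triples are general

**Theorem 11.** *Let $L$ be a closed 6R linkage without concurrent triples and without Bennett triples. Then $L$ is mobile if and only if at least one of the following holds.*

*a) For some $d\ge4$ and some $j\in\{1,2,3\}$, there is a subscheme $Z\subset B$ with*

$$|Z|=2d,\qquad r_j(Z)\le1+\lfloor4d/3\rfloor .$$

*b) A subscheme of $B$ of length six lies on an irreducible curve in $X$ on which $w_1,w_2,w_3$ all have degree one.*

*c) The linkage has a motion in which two opposite joints are frozen.*

*If $L$ has a proper motion, then a) or b) holds.*

For six distinct points, b) says that the three sextuples of values of $w_1,w_2,w_3$ are Möbius equivalent. The motion is then a twisted cubic, as for the cube linkages of [4].

*Proof.* Let $C\subset X\cap Y$ be the closure of a proper motion. Let $d_i\ge1$ be the degree of $w_i$ on $C$, and put $d=d_1+d_2+d_3$. Then $Z=C\cap N$ is a subscheme of $B$ of length $2d$. If $d=3$, we get b).

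Otherwise choose $j$ with $d_j\le\lfloor d/3\rfloor$. The forms that define $r_j$ restrict to sections of a line bundle of degree $d+d_j$ on $C$. So $r_j(Z)\le d+d_j+1$, and a) holds.

On any motion, $w_i$ is nonconstant exactly when $J_i$ becomes singular somewhere on the closure. By the proof of Proposition 5, this happens for $J_i$ if and only if it happens for $J_{i+3}$. So an improper motion gives c).

Conversely, c) implies mobility. In case b), the subscheme is the whole intersection of the cubic with $N$, and Theorem 7 applies.

Assume a), and suppose that $L$ is not mobile. By Proposition 5, $\Gamma=X\cap Y$ is finite, so $d\le8$. Theorem 8 gives a subscheme $Z'$ on which $c=2d-r_j(Z)$ independent bilinear forms vanish:

| $d$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| $r_j(Z)$ at most | 6 | 7 | 9 | 10 | 11 |
| $c$ at least | 2 | 3 | 3 | 4 | 5 |
| length of $Z'$ | 8 | 6 | 4 | 2 | 0 |

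The first four columns contradict Lemma 9. The last is impossible because the space of bilinear forms has dimension four. ∎

Without parallel axes, a) is a finite list of explicit systems. One selects $2d$ of the candidates in Proposition 6, imposes (6) on each, and requires the relevant minors of (7) to vanish.

The sufficiency proof used only that $X$ and $Y$ are Segre varieties and that $B$ is finite. Under these two assumptions, a) and b) imply mobility even if other triples are not general.

### 4.2 Bennett triples

Let $(h_4,h_5,h_6)$ be a Bennett triple, with no assumption on the other triples. Orient the axes so that $b_4=b_5=b$. Write $J_i=D_iW_i$ with $W_i=\operatorname{diag}(w_i^+,w_i^-)$, and put $\eta=1+2\epsilon b$. There are unique complex trilinear forms $u_\pm,v_\pm,n_\pm,F_\pm$ in $w_1,w_2,w_3$ such that

$$
G:=\frac{\overline{D_6A_6J_1A_1J_2A_2J_3A_3D_4}}{\cos\theta_4\cos\theta_5}
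=\begin{pmatrix}u_+-k_4k_5\eta v_+&(1+\epsilon b)n_++\epsilon F_+\\ (1+\epsilon b)n_-+\epsilon F_-&u_--k_4k_5\eta v_-\end{pmatrix}.
$$

We write $Q$ for $Q(g)=\prod_{i\le3}w_i^+w_i^-$. Let $\Phi$ be the greatest common divisor of $F_+$ and $F_-$, with $\Phi=0$ if both vanish. Equations for the coupling variety of a Bennett triple appear in [2, 7], and the distinction between the two cases below is used in [2].

**Theorem 12.** *The motions on which $w_5$ varies correspond bijectively to the irreducible curves $C\subset(\mathbb C^*)^3$ on which $n_+n_-/Q$ varies and which satisfy one of the following conditions.*

*a) The equations $\Phi=0$ and $u_+u_-=Q$ hold on $C$.*

*b) We have $\Phi\ne0$, and $C$ is a component of $F_+/\Phi=F_-/\Phi=0$. The function $u_+u_-/Q$ is regular at the places of $C$ where $Q=0$, and it equals $1$ at one of them.*

*In case b) there are at most twelve such places.*

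So in case b), one condition at each bond and a single further equation suffice.

*Proof.* The closure condition says that $G$ is a nonzero complex multiple of $W_4PW_6$, where

$$P=\begin{pmatrix}w_5^+-\kappa_4\kappa_5w_5^-&-\kappa_5w_5^+-\kappa_4w_5^-\\ \kappa_4w_5^++\kappa_5w_5^-&w_5^--\kappa_4\kappa_5w_5^+\end{pmatrix}.$$

Comparing entries and determinants gives

$$F_+=F_-=0,\qquad u_+u_-=Q, \tag{9}$$

and $n_+n_-/Q=-k_4^2-k_5^2-k_4k_5(w_5+w_5^{-1})$.

Conversely, take a point of $(\mathbb C^*)^3$ that satisfies (9) and $n_+n_-\ne0$. The determinant of $G$ is

$$(u_+-k_4k_5\eta v_+)(u_--k_4k_5\eta v_-)-\eta\,n_+n_-=Q\,(1+k_4^2\eta)(1+k_5^2\eta).$$

Cancel $u_+u_-=Q$, divide by $\eta$, and compare dual parts. This gives $v_+v_-=Q$.

Put $(w_5^+,w_5^-)=(u_+,v_+)$ and $t=Q/(u_+v_+)$. Then $G_{++}=P_{++}$, $G_{--}=tP_{--}$ and $\det G=t\det P$. Hence $G_{+-}G_{-+}=tP_{+-}P_{-+}\ne0$. All off-diagonal entries are complex multiples of $1+\epsilon b$. So $G_{pq}=t_{pq}P_{pq}$ for a complex matrix $(t_{pq})$ of rank one with nonzero entries. This matrix determines $w_4$ and $w_6$. Thus the point extends to a unique configuration.

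It remains to describe the curves on which (9) holds. Such a curve lies on $\Phi=0$, or it is a component of the curve $F_+/\Phi=F_-/\Phi=0$. The latter has degree at most six, so $Q$ vanishes at no more than twelve places of $C$. The function $u_+u_-/Q$ has no other poles. It is therefore constant if and only if it is regular at these places. ∎

### 4.3 Concurrent triples

This case is classical, and we include it for completeness. Let $(h_4,h_5,h_6)$ be concurrent. Let $O$ be the common point of these axes or, if they are parallel, an oriented plane orthogonal to them. Replacing the triple by a spherical or planar joint gives a loop $L'$.

Take $h_2$ as the third coordinate axis. For a point put $I(O)=(O_3,O\cdot O)$. For a plane $n\cdot x=e$ with $n\cdot n=1$ put $I(O)=(n_3,e)$. Rotating $O$ about $h_1$ gives a parametrized curve $I_1(w_1)$, and rotating it about $h_3$ gives $I_3(w_3)$. Each image is a conic, a line or a point.

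**Proposition 13.** *The loop $L'$ has a motion on which $w_1$ and $w_3$ vary if and only if $I_1$ and $I_3$ have the same image. A motion of $L'$ comes from a motion of $L$ with varying $w_5$ if and only if the angle between $h_4$ and $h_6$ (their distance, in the parallel case) varies along it.*

*Proof.* The loop $L'$ closes when a rotation about $h_2$ carries one copy of $O$ to the other. So the condition is necessary.

If the images agree, then $I_1(w_1)=I_3(w_3)$ holds on a curve on which both variables vary. Equal invariants determine a rotation about $h_2$, unless $O_1^2+O_2^2$ (respectively $n_1^2+n_2^2$) vanishes. If this quantity vanishes identically, real values of the variables show that both copies are invariant under rotation about $h_2$. They then coincide.

The cosine of the angle between $h_4$ and $h_6$, or their squared distance, is a nonconstant affine function of $w_5+w_5^{-1}$. Outside finitely many values, it determines the pair of lines up to a complex displacement fixing $O$. So we can solve for $w_5$, and then for $w_4$ and $w_6$. ∎

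### 4.4 Examples

**Example 1.** For a general line symmetric Bricard linkage, (6) holds whenever $p=q$ and $\rho=\rho'$. This gives twelve formal bonds. The primal and dual parts of the trace of $g$ vanish at all of them. Multiplying these two forms by linear forms in $w_1$ gives $r_1\le9$, which is Theorem 11.a) with $d=6$.

The linkage found in [3, Section 4.2] has twenty formal bonds, so no rank condition is needed. ⋄

**Example 2.** The case $d=5$ occurs as well. We use real dual quaternions with units $\mathbf i,\mathbf j$. For real numbers $\mu,\nu,e$ and dual numbers $x=1+\epsilon$ and $m=m_0+\epsilon m_1$, put

$$
\begin{aligned}
\mathbf r_1&=-(\mu x+1/x)\mathbf i-m(\mu+e/x)\mathbf j, &\mathbf r_2&=(\nu x+1/x)\mathbf i+m(\nu+e/x)\mathbf j,\\
\mathbf r_4&=-(\mu x-1/x)\mathbf i-m(\mu+e/x)\mathbf j, &\mathbf r_5&=(\nu x-1/x)\mathbf i+m(\nu+e/x)\mathbf j .
\end{aligned}
$$

Then

$$(1-\mu t^2+t\mathbf r_1)(1-\nu t^2+t\mathbf r_2)(1+et\mathbf i)=(1+et\mathbf i)(1+\nu t^2+t\mathbf r_5)(1+\mu t^2+t\mathbf r_4).$$

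Indeed, the two products of quadratic factors have the same coefficients of $1$ and $\mathbf i$. Their remaining parts are $tm(\nu-\mu)(1\pm et\mathbf i)(1-t\mathbf i/x)\mathbf j$, with the upper sign on the left.

Each of the six factors is a rotation about a fixed axis as soon as the $\mathbf r_i$ have nonzero real norms. The norms are real if

$$m_0m_1-\frac{e\,m_0^2}{e+z}=\frac{1-z^2}{(e+z)^2}\qquad\text{for }z=\mu,\nu .$$

These are two linear equations for $m_0m_1$ and $m_0^2$. For $(\mu,\nu,e)=(-1,-\frac32,2)$ we get $m_0^2=\frac52$ and $m_1=2m_0$. No two consecutive axes are parallel, and

$$(b_1^2,\dots,b_6^2)=\big(\tfrac{63}5,\ 14,\ 0,\ \tfrac{143}{45},\ \tfrac{22}5,\ \tfrac85\big).$$

So all triples are general, here and for nearby parameters. These linkages have a real proper motion with $(d_1,d_2,d_3)=(2,2,1)$. We have not found this family in the literature. ⋄

## 5. Conclusion

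The bond equations of a closed 6R linkage become sufficient for mobility once a small amount of further information is added. If all triples are general, this is the linear position of the formal bonds. If there is a Bennett triple, it is the choice of a component of an explicit curve or surface, together with one equation. Hence every proper motion is accounted for by one of finitely many types of conditions, and each of them implies mobility.

Two questions remain open. We have not listed the irreducible families within each type, and Example 2 suggests that the known lists are incomplete. We have also not determined which of the complex motions have real branches.
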